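\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{de}{Definition}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\fine}{\begin{flushright}$\Box$\end{flushright}}

\begin{document}

\title{On the best constant in the\\ functional Rogers-Shephard inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Colesanti proved that the difference function of a log-concave
function $f$ on $\R^n$ satisfies $\int\Delta f\le2^n\int f$, and asked for the
best constant $C(n,\alpha)$ in the analogous inequality for $\alpha$-concave
functions. We strengthen his theorem to a rearrangement inequality which also
contains the Rogers-Shephard inequality. For all $n$ and all $\alpha<-1/n$ it
places $C(n,\alpha)$ between an explicit number $\Lambda(n,\alpha)$ and
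$2\Lambda(n,\alpha)$. We then prove that in each dimension $n\ge2$ the equality
$C(n,\alpha)=\Lambda(n,\alpha)$ holds for all $\alpha$ below a threshold
depending on $n$, and that no extremal function exists in this range.
\end{abstract}

\section{Introduction and results}

Many inequalities for convex bodies have counterparts for functions, in which
volume becomes an integral and Minkowski addition becomes a supremal
convolution. Once the concavity of the functions is measured by a parameter,
the best constant may depend on it in a way that the geometric inequality does
not suggest. We study this dependence for the Rogers-Shephard inequality
\cite{RS1}:
\begin{equation}\label{RS}
|K-K|\le b\,|K|\,,\qquad b:=\binom{2n}{n}\,.
\end{equation}
Here $|\cdot|$ is Lebesgue measure and $K\subset\R^n$ is a convex body, that
is, a compact convex set with interior points. Equality characterizes
simplices.

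For $\alpha<0$ let $M_\alpha(s,t)=((s^\alpha+t^\alpha)/2)^{1/\alpha}$, with the
usual conventions at $0$ and $\infty$, and let $M_0(s,t)=\sqrt{st}$.

\begin{de}
Let $-\infty<\alpha\le0$. A function $f:\R^n\to[0,\infty]$ is $\alpha$-concave
if $f^\alpha$ is convex (for $\alpha=0$: if $f$ is finite and $-\log f$ is
convex). Its difference function of order $\alpha$ is
$$
\Delta_\alpha f(z)=\sup\{M_\alpha(f(x),f(y))\,:\,x-y=2z\}\,.
$$
We denote by $C(n,\alpha)$ the supremum of $\int\Delta_\alpha f/\int f$ over
all $\alpha$-concave $f$ with $0<\int f<\infty$.
\end{de}

Difference functions were introduced by Colesanti \cite{Col}, whose main
theorem is the sharp inequality
\begin{equation}\label{Col}
\int_{\R^n}\Delta_0f\le2^n\int_{\R^n}f
\end{equation}
for log-concave $f$. He posed the problem of finding $C(n,\alpha)$, and solved
it for $n=1$ and in the limiting case $\alpha=-\infty$, where the answer is
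$2^{-n}b$. For the other cases he obtained
\begin{equation}\label{old}
C(n,\alpha)\le2^{\beta-n}\,b\,,\qquad\beta:=-1/\alpha\,.
\end{equation}
The letters $b$ and $\beta$ keep these meanings throughout.

Versions of (\ref{Col}) with weights and with two functions are proved in
\cite{AEFO,AGJV}, related inequalities for sections and projections in
\cite{AAGJV}, and extensions to other measures in \cite{AHRYZ}. Recently
Madiman, Manui, Zawalski and Zvavitch \cite{MMZZ} proved a sharp
Rogers-Shephard inequality for a different operation, the $\alpha$-sum, and
also obtained an improvement of (\ref{old}). To our knowledge, for $n\ge2$ and
$-\infty<\alpha<-1/n$ no value of $C(n,\alpha)$ was known, nor was its order of
magnitude known throughout this range.

\bigskip

Our first result contains both (\ref{RS}) and (\ref{Col}). Let $f^*$ be the
decreasing rearrangement of $f$ on $(0,\infty)$, and put
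$$
\varphi(\tau)=\left(\frac{2\tau}{1+\tau}\right)^n,\qquad0\le\tau\le1\,.
$$

\begin{thm}\label{T1}
Let $-\infty<\alpha\le0$ and let $f$ be $\alpha$-concave, with
$0<\int f<\infty$. Then
\begin{equation}\label{rearr}
\int_{\R^n}\Delta_\alpha f\le\frac{b}{2^n}\left[
2\int_0^1\!\!\int_0^\infty M_\alpha\big(f^*(v),f^*(\tau^nv)\big)\,dv\,d\varphi(\tau)
-\int_{\R^n}f\right],
\end{equation}
and the right-hand side is at most $2^n\int f$.
\end{thm}

When $f$ is the characteristic function of $K$, the bracket equals $|K|$ and
(\ref{rearr}) is (\ref{RS}).

The extremal function of \cite{Col} has an obvious analog, namely
$(1+x_1+\dots+x_n)^{1/\alpha}$ on the positive orthant, which gives the ratio
$2^n$ whenever it is integrable. Integrability fails for $\alpha\le-1/n$, and
this is the range that concerns us. For such $\alpha$, that is for
$0<\beta\le n$, define
$$
\Lambda(n,\alpha)=2^{\beta-n}\sum_{k=0}^n\binom nk^2B_k\,,\qquad
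B_k=\frac{\Gamma\big(1+\frac kn\beta\big)\,\Gamma\big(1+\frac{n-k}n\beta\big)}
{\Gamma(1+\beta)}\,.
$$

\begin{thm}\label{T2}
For every $n\ge1$ and $-\infty<\alpha<-1/n$ we have $C(n,\alpha)<2^n$ and
\begin{equation}\label{two}
\Lambda(n,\alpha)\le C(n,\alpha)\le2\Lambda(n,\alpha)-2^{-n}b\,.
\end{equation}
Moreover, the ratio of $C(n,\alpha)$ to $2^n\sqrt{(1+\beta)/n}$ lies between
two positive absolute constants.
\end{thm}

Thus the factor $2^\beta$ in (\ref{old}) should be of order $\sqrt{1+\beta}$.
For small $\beta$, (\ref{old}) is better than the upper bound in (\ref{two}),
but there we can find the constant exactly.

\begin{thm}\label{T3}
For every $n\ge2$ there is a finite $\alpha_n<-1/n$ such that
$$
C(n,\alpha)=\Lambda(n,\alpha)\qquad\mbox{for all }\alpha\in(-\infty,\alpha_n]\,.
$$
For these $\alpha$ the supremum defining $C(n,\alpha)$ is not attained.
\end{thm}

The threshold $\alpha_n$ comes from compactness arguments and is not explicit.
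We conjecture that $C(n,\alpha)=\Lambda(n,\alpha)$ also for
$\alpha_n<\alpha<-1/n$, but we have not proved this. The formula gives
Colesanti's value $2^\beta$ for $n=1$, and it equals $2^n$ at $\alpha=-1/n$.

The sum $\sum_k\binom nk^2B_k$ has appeared before. It is the sharp constant in
the $L_p$-Rogers-Shephard inequality, with $1/p=1-\beta/n$, which Kotrbat\'y
and Mouamine \cite{KM} derived from their proof of Godbersen's conjecture. In
our setting their theorem corresponds to functions with homothetic level sets,
and the first step in the proof of Theorem \ref{T3} adapts an averaging
argument of theirs. The main task is to control level sets which change shape.
We show that a change of shape increases the integral of $\Delta_\alpha f$ only
to second order, while by convexity it forces the intermediate level sets to
have a deficit in (\ref{RS}). For small $\beta$ the second effect prevails.

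\bigskip

Theorems \ref{T1} and \ref{T2} are proved in \S\ref{S2} and \S\ref{S3}. In
\S\ref{S4} we estimate $|K-L|$ for two convex bodies close to a simplex, and in
\S\ref{S5} we use this estimate to prove Theorem \ref{T3}.

\section{Proof of the rearrangement inequality}\label{S2}

We begin with notation used in the whole paper. Write $f=F(u)$, where
$F(t)=t^{1/\alpha}$ if $\alpha<0$ and $F(t)=e^{-t}$ if $\alpha=0$. Then $u$ is
convex, and nonnegative if $\alpha<0$. We have
$$
\Delta_\alpha f(z)=F\big(w(2z)/2\big)\,,\qquad
w(z):=\inf\{u(x)+u(y)\,:\,x-y=z\}\,.
$$
Put $u_0=\inf u$ and
$$
K_t={\rm cl}\{u<t\}\,,\quad V(t)=|K_t|\,,\quad\rho(t)=V(t)^{1/n}\,,\quad
W(t)=|\{w<t\}|\,.
$$
For $t\le u_0$ the set $K_t$ is empty. For $t>u_0$ it has interior points,
because $u$ is convex and $\int f>0$, and finite measure, because
$\int f<\infty$. Hence it is a convex body, and in particular $u_0>-\infty$.
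Convexity of $u$ gives
\begin{equation}\label{conc}
(1-\theta)K_s+\theta K_t\subset K_{(1-\theta)s+\theta t}
\qquad(s,t>u_0,\ 0\le\theta\le1)\,.
\end{equation}
By the Brunn-Minkowski inequality $\rho$ is concave on $(u_0,\infty)$. It is
nondecreasing and left continuous on $\R$.

We use the section-projection inequality of Rogers and Shephard \cite{RS2}: if
$\Omega\subset\R^{2n}$ is a convex body and $E$ is an $n$-dimensional subspace,
the product of the $n$-dimensional volumes of $\Omega\cap E$ and of the
projection of $\Omega$ onto $E^\perp$ is at most $b\,|\Omega|$.

\bigskip

\noindent{\bf Proof of Theorem \ref{T1}.} Fix $m>u_0$ and consider the bounded
convex set
$$
\Omega=\{(z,y)\,:\,u(y+z)+u(y)<2m\}\,.
$$
Its section by $\{z=0\}$ is $\{u<m\}$, and its projection onto the $z$
variable is $\{w<2m\}$. Therefore
\begin{equation}\label{sp}
W(2m)V(m)\le b\,|\Omega|\,.
\end{equation}

For $r>0$ let $\phi(r)=\inf\{t:\rho(t)>r\}$, so that $\phi(r)<t$ if and only if
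$r<\rho(t)$. The function $\phi$ is nondecreasing and convex, and
$f^*(r^n)=F(\phi(r))$. By equimeasurability, $|\Omega|$ is the measure of
$\{(r,r'):\phi(r)+\phi(r')<2m\}$ with respect to $d(r^n)\,d(r'^n)$. Set
$$
\chi(r)=\int_0^1{\bf 1}_{\{\phi(r)+\phi(\tau r)<2m\}}\,d\varphi(\tau)\,.
$$
If $r<\rho(m)$, then $\chi(r)=1$. If $r\ge\rho(m)$, the numbers $r'$ with
$\phi(r)+\phi(r')<2m$ form a possibly empty interval $(0,\tau_0r)$ with
$\tau_0r\le\rho(m)$, and $\chi(r)=\varphi(\tau_0)$. When $\tau_0>0$, convexity
of $\phi$ gives $(1+\tau_0)r\le2\rho(m)$. Hence in any case
$(\tau_0r)^n\le\chi(r)V(m)$. By symmetry in $r$ and $r'$,
$$
|\Omega|\le V(m)^2+2V(m)\int_{\rho(m)}^\infty\chi(r)\,d(r^n)\,,
$$
and (\ref{sp}) yields
$$
W(2m)\le b\left[2\int_0^\infty\chi(r)\,d(r^n)-V(m)\right].
$$
For $m\le u_0$ both sides vanish. Since
$|\{\Delta_\alpha f>F(m)\}|=2^{-n}W(2m)$, integration with respect to $-dF(m)$
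gives (\ref{rearr}).

For the last assertion, convexity of $\phi$ shows that
$M_\alpha(f^*(v),f^*(\tau^nv))\le f^*((\frac{1+\tau}2)^nv)$. So the inner
integral in (\ref{rearr}) is at most $(\frac2{1+\tau})^n\int f$. The
substitution $\theta=\tau/(1+\tau)$ gives
\begin{equation}\label{id}
2\int_0^1\Big(\frac2{1+\tau}\Big)^nd\varphi(\tau)-1
=2\cdot4^n\int_0^{1/2}(1-\theta)^n\,d(\theta^n)-1=\frac{4^n}b\,.
\end{equation}
Indeed $\int_0^1(1-\theta)^nd(\theta^n)=1/b$, and integration by parts shows
that the integral over $[0,\frac12]$ exceeds the one over $[\frac12,1]$ by
$4^{-n}$.
\fine

\section{Two-sided bounds for $C(n,\alpha)$}\label{S3}

From now on $0<\beta<n$. For a nonnegative function $g$ on $(0,\infty)$ we
write
$$
\langle g\rangle=\beta\int_0^\infty g(t)\,t^{-\beta-1}\,dt\,.
$$
By the layer cake formula and a change of variable,
\begin{equation}\label{mellin}
\langle V\rangle=\int f\,,\qquad
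\langle W\rangle=2^{n-\beta}\int\Delta_\alpha f\,,\qquad
\langle g(\theta\,\cdot)\rangle=\theta^\beta\langle g\rangle\quad(\theta>0)\,.
\end{equation}

\noindent{\bf Proof of Theorem \ref{T2}.} {\em Lower bound.} Let $q=n/\beta>1$,
$\sigma(x)=x_1+\dots+x_n$ and $\Sigma=\{x\in[0,\infty)^n:\sigma(x)\le1\}$. For
small $\varepsilon>0$ let $u=\varepsilon+\sigma^q$ on $\Sigma$ and $u=\infty$
elsewhere. This function is convex, and
$n!\,V(t)=\min\{1,(t-\varepsilon)_+\}^\beta$.

Write $z=z^+-z^-$, with positive and negative parts taken coordinatewise. For
$2\varepsilon<t<1$, the set $\{w<t\}$ contains all $z$ such that
$\sigma(z^+)^q+\sigma(z^-)^q<t-2\varepsilon$. By Dirichlet's integral, these
points fill the volume $B_k(t-2\varepsilon)^\beta/(k!(n-k)!)$ in each of the
$\binom nk$ orthants with $k$ positive coordinates. Thus
$$
n!\,W(t)\ge2^{n-\beta}\Lambda(n,\alpha)\,(t-2\varepsilon)^\beta
\qquad(2\varepsilon<t<1)\,.
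$$
As $\varepsilon\to0$ we obtain
$$
n!\langle V\rangle=\beta\log\frac1\varepsilon+O(1)\,,\qquad
n!\langle W\rangle\ge2^{n-\beta}\Lambda(n,\alpha)\,\beta\log\frac1\varepsilon-O(1)\,.
$$
By (\ref{mellin}), $C(n,\alpha)\ge\Lambda(n,\alpha)$.

{\em Upper bound.} The mean $M_\alpha$ is concave and homogeneous of degree
one, so $\int M_\alpha(g,h)\le M_\alpha(\int g,\int h)$ for nonnegative
integrable $g,h$. Applying this in (\ref{rearr}) we find
\begin{equation}\label{U}
C(n,\alpha)\le\frac b{2^n}\left[2\int_0^1M_\alpha(1,\tau^{-n})\,d\varphi(\tau)-1\right].
\end{equation}
For $0<\tau<1$ we have
$M_\alpha(1,\tau^{-n})<M_{-1/n}(1,\tau^{-n})=(\frac2{1+\tau})^n$. Hence
$C(n,\alpha)<2^n$ by (\ref{id}).

Next, $M_\alpha(1,\tau^{-n})=2^\beta(1+\tau^q)^{-\beta}$ decreases in $\tau$,
and $\varphi(\tau)\le\tau^{n/2}$ with equality at $0$ and $1$. So the integral
in (\ref{U}) is at most
$$
2^\beta\int_0^1\frac{d(\tau^{n/2})}{(1+\tau^q)^{\beta}}
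=2^\beta\,\frac\beta2\int_0^1\frac{y^{\beta/2-1}}{(1+y)^\beta}\,dy
=\frac{2^\beta\,\Gamma(1+\beta/2)^2}{\Gamma(1+\beta)}=:\gamma(\beta)\,.
$$
Since $\Gamma$ is log-convex, $2^\beta B_k\ge\gamma(\beta)$ for every $k$.
As $\sum_k\binom nk^2=b$, we conclude that
$$
2^{-n}b\,\gamma(\beta)\le\Lambda(n,\alpha)\le C(n,\alpha)
\le2^{-n}b\,(2\gamma(\beta)-1)\,.
$$
This implies (\ref{two}). By Stirling's formula, $\gamma(\beta)$ is comparable
to $\sqrt{1+\beta}$ and $b$ to $4^n/\sqrt n$, which gives the last assertion.
\fine

\section{Differences of convex bodies close to a simplex}\label{S4}

In the rest of the paper $n\ge2$. The letter $C$ denotes constants depending
only on $n$, which may change from line to line, and the same convention
applies to $O(\cdot)$. Put
$$
P(x,y)=\sum_{k=0}^n\binom nk^2x^ky^{n-k}\,.
$$
Then $P(1,1)=b$, and both partial derivatives of $P$ at $(1,1)$ equal $nb/2$.
For convex bodies $K,L$ define
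$$
\rho(K)=|K|^{1/n}\,,\qquad\delta(K)=1-\frac{|K-K|}{b\,|K|}\,,\qquad
H(K,L)=\log\frac{R(K,L)\,\rho(L)}{\rho(K)}\,,
$$
where $R(K,L)$ is the least $r>0$ such that a translate of $rL$ contains $K$.
The number $H(K,L)\ge0$ measures the lack of homothety between $K$ and $L$.
Directly from the definition,
\begin{equation}\label{H}
H(K,M)\le H(K,L)+H(L,M)\,,\qquad
H(K,L)\le\log\frac{\rho(L)}{\rho(K)}\ \mbox{ if }K\subset L\,.
\end{equation}

We need B\"or\"oczky's linear stability theorem for (\ref{RS}); see
\cite[Theorem 1]{Bor}, and \cite{HS} for recent refinements.

\begin{thm}[B\"or\"oczky]\label{B}
Every convex body $K$ is contained in a simplex $S_K$ such that $K$ contains a
translate of $(1+C\delta(K))^{-1}S_K$.
\end{thm}

If $\delta(K)$ is small, $K$ then contains the homothetic copy of $S_K$ with
the same centroid and ratio $1-C\delta(K)$, for a larger $C$. This is immediate
in barycentric coordinates.

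Let $S$ be a regular simplex of volume one with centroid $0$ and vertices
$v_0,\dots,v_n$. For a nonempty proper subset $J$ of $\{0,\dots,n\}$, let $F_J$
be the face with vertices $v_i$, $i\in J$.

\begin{lm}\label{L1}
If the linear map $A$ is close enough to the identity $I$ and $0<\mu\le2$, the
facets of $\mu AS-S$ are the sets $\mu AF_J-F_{J^c}$. If moreover $\det A=1$,
then
$$
|\mu AS-S|=P(\mu,1)+O(\|A-I\|^2)\,.
$$
\end{lm}

\noindent{\bf Proof.} For $A$ near $I$, no nonzero linear functional is both
maximal on $AS$ at $Av_i$ and minimal on $S$ at $v_i$. So each facet has the
form $\mu AF_J-F_{J'}$ with $J\cap J'=\emptyset$, and its dimension forces
$J'=J^c$. Conversely, $\mu AF_J-F_{J^c}$ has dimension $n-1$ and is exposed by a
small perturbation, independent of $\mu$, of the functional which is maximal on
$S$ along $F_J$ and minimal along $F_{J^c}$.

Each facet is an affine image of a product of two simplices. The volume of the
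cone over it with apex $0$ is therefore a constant times the modulus of a
nonvanishing determinant. It follows that $|\mu AS-S|$ is a polynomial in
$(\mu,A)$ in the range considered.

Its value at $A=I$ is $P(\mu,1)$. Indeed, in the notation of \S\ref{S3},
$\mu\Sigma-\Sigma=\{\sigma(z^+)\le\mu,\ \sigma(z^-)\le1\}$, and we can sum over
the orthants. Its differential in $A$ at $I$ has the form
$X\mapsto{\rm tr}(QX)$, where $Q$ commutes with the symmetries of $S$. Using
the reflections, we see that every $v_i-v_j$ is an eigenvector of $Q$, so $Q$
is a multiple of $I$. Finally, $\det A=1$ implies
${\rm tr}(A-I)=O(\|A-I\|^2)$.
\fine

The next lemma says that, to first order, two bodies near $S$ contribute
separately to the volume of their difference. No relation between $\eta_j$ and
$\|A_j-I\|$ is assumed.

\begin{lm}\label{L2}
Let $0<\eta_j\to0$ and $A_j\to I$, and let $K_j,L_j$ be convex bodies which
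contain $(1-\eta_j)S$ and are contained in $S$. Then
$$
|A_jS-S|-|A_jK_j-L_j|
=\frac{b-|K_j-K_j|}2+\frac{b-|L_j-L_j|}2+o(\eta_j)\,.
$$
\end{lm}

\noindent{\bf Proof.} We may pass to subsequences freely. Let $\ell_J$ be the
affine function equal to $0$ on $F_J$ and to $1$ on $F_{J^c}$, and let $\pi_J$
be the orthogonal projection onto the affine hull of $F_J$. On the relative
interior of $F_J$ define
$$
g_{J,j}(p)=\eta_j^{-1}\inf\{\ell_J(x)\,:\,x\in K_j,\ \pi_Jx=p\}\,.
$$
These functions are convex and nonnegative. Since $(1-\eta_j)F_J\subset K_j$,
on each compact set they are eventually at most $1$. We may thus assume that,
for every $J$, they converge locally uniformly to a function $g_J$. Define
$h_J$ in the same way from the bodies $L_j$.

Fix $J$ and let $\|\cdot\|_j$ be the gauge of $A_jK_j-L_j$. For $p,q$ in the
relative interiors of $F_J$ and $F_{J^c}$ put
$$
d_j(p,q)=\eta_j^{-1}\big(\|A_jp-q\|_j-1\big)\,.
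$$
The $d_j$ are convex and $0\le d_j\le(1-\eta_j)^{-1}$, so they are locally
equi-Lipschitz. We claim that
\begin{equation}\label{depth}
d_j(p,q)\to g_J(p)+h_{J^c}(q)\,.
\end{equation}
Let $\psi_j$ be the linear functional equal to $1$ on $A_jF_J-F_{J^c}$. Then
$1-\psi_j(A_jx-y)$ is the sum of an affine function of $x$ vanishing on $F_J$
and an affine function of $y$ vanishing on $F_{J^c}$. These converge to
$\ell_J$ and $\ell_{J^c}$. Comparing values at the vertices, we get
\begin{equation}\label{psi}
1-\psi_j(A_jx-y)=(1+o(1))\big(\ell_J(x)+\ell_{J^c}(y)\big)
\end{equation}
uniformly for $x,y\in S$.

Write $(A_jp-q)/\|A_jp-q\|_j=A_jx_j-y_j$ with $x_j\in K_j$ and $y_j\in L_j$. By
(\ref{psi}),
$$
\ell_J(x_j)+\ell_{J^c}(y_j)=\eta_j\big(d_j(p,q)+o(1)\big)\,.
$$
Every limit point $(x,y)$ of $(x_j,y_j)$ thus lies in $F_J\times F_{J^c}$ and
satisfies $x-y=p-q$, so it equals $(p,q)$. Since
$\ell_J(x_j)\ge\eta_jg_{J,j}(\pi_Jx_j)$, and similarly for $y_j$, we obtain
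$\liminf d_j(p,q)\ge g_J(p)+h_{J^c}(q)$.

Conversely, take $x_j\in K_j$ and $y_j\in L_j$ realizing the infima at $p$ and
$q$. They tend to $p$ and $q$. By (\ref{psi}),
$A_jx_j-y_j=r_j(A_jp_j-q_j)$, where $(p_j,q_j)\in F_J\times F_{J^c}$ tends to
$(p,q)$ and
$$
r_j=1-\eta_j\big(g_J(p)+h_{J^c}(q)+o(1)\big)\,.
$$
Hence $d_j(p_j,q_j)\le g_J(p)+h_{J^c}(q)+o(1)$, and (\ref{depth}) follows by
equicontinuity.

The fraction of the cone over $A_jF_J-F_{J^c}$ which is occupied by
$A_jK_j-L_j$ is the mean of $(1+\eta_jd_j)^{-n}$ over $F_J\times F_{J^c}$. By
bounded convergence,
$$
\eta_j^{-1}\big(|A_jS-S|-|A_jK_j-L_j|\big)\to
n\sum_J\kappa_J\big(\overline{g_J}+\overline{h_{J^c}}\big)\,.
$$
Here bars denote mean values, and $\kappa_J=\kappa_{J^c}$ is the volume of the
cone over $F_J-F_{J^c}$. For the triples $(I,K_j,K_j)$ and $(I,L_j,L_j)$ the
same formula gives the limits $2n\sum\kappa_J\overline{g_J}$ and
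$2n\sum\kappa_J\overline{h_J}$. The lemma follows.
\fine

\begin{prop}\label{P}
There is $\varepsilon_0>0$, depending only on $n$, with the following property.
Let $K\subset L$ be convex bodies, $H=H(K,L)$ and $\delta=\delta(K)+\delta(L)$.
Then
\begin{equation}\label{Pa}
|K-L|\le P(\rho(K),\rho(L))+C(H^2+\delta)\,|L|\,.
\end{equation}
If moreover $\rho(K)\ge(1-\varepsilon_0)\rho(L)$, then
\begin{equation}\label{Pb}
|K-L|\le P(\rho(K),\rho(L))+(CH^2-\delta)\,|L|\,.
\end{equation}
\end{prop}

\noindent{\bf Proof.} Since $|K-L|\le b|L|$, in proving (\ref{Pa}) we may assume
that $H+\delta$ is small. Both inequalities are unaffected by a common linear
map and by separate translations of $K$ and $L$. By Theorem \ref{B} we may
therefore arrange that $K=\mu AK'$, where $|\det A|=1$ and
$$
(1-\eta)S\subset K'\subset S\,,\qquad(1-\eta)S\subset L\subset S\,,\qquad
\eta=C\delta\,.
$$
Here $\mu=(1+O(\delta))\rho(K)/\rho(L)\le2$.

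By the definition of $H$, the simplex $S$ contains a translate of $rAS$ with
$r=1-O(H+\delta)$. The barycentric coordinates of the vertices of this
translate are the rows of a stochastic matrix with determinant $\pm r^n$. By
Hadamard's inequality each row has Euclidean norm at least $r^n$, hence an
entry at least $r^{2n}$. So the matrix is within $O(H+\delta)$ of a permutation
matrix. After composing $A$ with a symmetry of $S$, and changing $K'$
accordingly, we have $\|A-I\|=O(H+\delta)$. Lemma \ref{L1} gives
\begin{equation}\label{C1}
|K-L|\le|\mu AS-S|\le P(\mu,1)+C_1(H^2+\delta^2)\,,
\end{equation}
with $C_1$ depending only on $n$. As
$P(\mu,1)=P(\rho(K),\rho(L))+O(\delta)$, this proves (\ref{Pa}).

Suppose now that (\ref{Pb}), with $C=2C_1$, fails along a sequence of pairs
with $\rho(K)/\rho(L)\to1$; we omit the index. By (\ref{H}), $H\to0$. After
affine maps and passage to a subsequence, $L$ converges to a convex body
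$L_\infty$, and then so does $K$. The failure of (\ref{Pb}) gives in the limit
$b(1-\delta(L_\infty))\ge b-2\delta(L_\infty)$. Since $b\ge6$, it follows that
$\delta\to0$.

We can thus use the normalization above, and $\mu A\to I$. By (\ref{C1}),
$\delta>0$. We have $|K'|,|L|=1-O(\delta)$, so Lemma \ref{L2} yields
$$
|K-L|=|\mu AS-S|-\frac b2\big(2-|K'|-|L|\big)-\frac b2\,\delta+o(\delta)\,.
$$
On the other hand, since $\mu\to1$,
$$
P(\rho(K),\rho(L))=P\big(\mu|K'|^{1/n},|L|^{1/n}\big)
=P(\mu,1)-\frac b2\big(2-|K'|-|L|\big)+o(\delta)\,.
$$
Together with (\ref{C1}), these relations give
$$
|K-L|\le P(\rho(K),\rho(L))+C_1H^2-\big(b/2-o(1)\big)\delta\,.
$$
As $|L|\to1$, (\ref{Pb}) holds eventually, a contradiction.
\fine

\section{The exact constant for large $|\alpha|$}\label{S5}

We return to the notation of \S\ref{S2}, with $u\ge0$. For $t>u_0$ let
$\delta(t)=\delta(K_t)$ and $\lambda(t)=\rho'(t)/\rho(t)$, where $\rho'$ is the
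right derivative. For $t\le u_0$ let $\delta(t)=0$. By concavity of $\rho$, the
function $\lambda$ is nonincreasing and $\lambda(t)\le1/(t-u_0)$. Since
$u\ge0$, we have $\{w<t\}\subset K_t-K_t$, and so
\begin{equation}\label{triv}
bV(t)-W(t)\ge bV(t)\delta(t)\ge0\,.
\end{equation}

The two lemmas below hold for every convex $u\ge0$ such that $K_t$ is a convex
body for all $t>u_0$; they do not involve $\beta$. The first shows that level
sets which stay close to simplices are almost homothetic.

\begin{lm}\label{L3}
For $u_0<s<t$,
$$
H(K_s,K_t)^2\le C\lambda(s)\int_s^t\delta(m)\,dm\,.
$$
\end{lm}

\noindent{\bf Proof.} Let $V_1(K,L)$ be the mixed volume of $n-1$ copies of $K$
and one copy of $L$; see \cite{Sch} for its properties. Let $h>0$ and
$m-h>u_0$. By (\ref{conc}),
$$
2V(m)\ge V_1(K_m,K_{m+h})+V_1(K_m,K_{m-h})\,.
$$
By Minkowski's inequality the first term is at least $\rho(m)^{n-1}\rho(m+h)$.
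For the second, Theorem \ref{B} provides a simplex $S'\subset K_m$ with
$|S'|\ge e^{-C\delta(m)}V(m)$. Now $V_1(S',L)$ depends only on the values of
the support function of $L$ at the facet normals of $S'$. It is therefore
unchanged if $L$ is replaced by its circumscribed homothet of $S'$, that is,
$V_1(S',L)=R(L,S')|S'|$. Consequently
$$
V_1(K_m,K_{m-h})\ge R(K_{m-h},K_m)\,|S'|
\ge e^{H(K_{m-h},K_m)-C\delta(m)}\rho(m)^{n-1}\rho(m-h)\,.
$$
Using $e^x\ge1+x$ we arrive at
\begin{equation}\label{step}
H(K_{m-h},K_m)\le C\delta(m)+\frac{2\rho(m)-\rho(m-h)-\rho(m+h)}{\rho(m-h)}\,.
\end{equation}

Suppose that $3h\le t-s$. For $0\le\theta<1$ let $m_j=s+(j+\theta)h$, and let
$N$ be the last index with $m_N\le t$. We sum (\ref{step}) over
$m=m_1,\dots,m_{N-1}$. The numerators are nonnegative and telescope to at most
$\rho(m_1)-\rho(m_0)\le h\rho'(s)$, while the denominators are at least
$\rho(s)$. By (\ref{H}), the remaining intervals $[s,m_0]$ and $[m_{N-1},t]$
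contribute at most $3h\lambda(s)$. Hence
$H(K_s,K_t)\le4h\lambda(s)+C\sum_{j=1}^{N-1}\delta(m_j)$. Averaging over
$\theta$ gives
$$
H(K_s,K_t)\le4h\lambda(s)+\frac Ch\int_s^t\delta(m)\,dm\,.
$$
If $3h>t-s$, this follows directly from (\ref{H}). It remains to take the
infimum over $h>0$.
\fine

Let $0<\varepsilon\le1/2$. We call a level $T>2u_0$ {\em $\varepsilon$-flat} if
$\rho(\varepsilon T)\ge(1-\varepsilon)\rho(T)$. In that case
$\varepsilon T>u_0$, and $T$ is also $\varepsilon'$-flat for
$\varepsilon\le\varepsilon'\le1/2$.

\begin{lm}\label{L4}
There is $\eta(\varepsilon)>0$, depending only on $n$ and $\varepsilon$, such
that if $T>2u_0$ is not $\varepsilon$-flat, then
$$
\frac1T\int_0^T(bV-W)\,dt\ge\eta(\varepsilon)V(T)\,.
$$
\end{lm}

\noindent{\bf Proof.} By scaling we may take $T=1$ and $\rho(1)=1$. Suppose
there are functions $u_j$ with $\inf u_j<1/2$,
$\rho_j(\varepsilon)<1-\varepsilon$ and $\int_0^1(bV_j-W_j)\to0$. Along a
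subsequence, $bV_j-W_j\to0$ a.e. in $(0,1)$, $\inf u_j\to a\le1/2$, and
$\rho_j$ converges on $(a,1)$ to a concave function $r$ with
$(t-a)/(1-a)\le r(t)\le1$. Since $W_j(t)=0$ for $t\le2\inf u_j$, we must have
$a=0$.

By (\ref{triv}), $\delta_j\to0$ a.e. in $(0,1)$. Lemma \ref{L3} then shows that
$H(K_s,K_t)\to0$ along the sequence whenever $0<s<t<1$. If $t/2\le s<t$, the
set $\{w<t\}$ is covered by $K_s-K_t$ and $K_t-K_s$, both of which contain
$K_s-K_s$. Thus
$$
W(t)\le2|K_s-K_t|-|K_s-K_s|\,.
$$
We apply (\ref{Pa}) and pass to the limit. For almost all such pairs $(s,t)$ we
get $b\,r(t)^n\le2P(r(s),r(t))-b\,r(s)^n$, that is,
$$
\sum_{k=0}^n\binom nk^2\big(r(t)^k-r(s)^k\big)\big(r(t)^{n-k}-r(s)^{n-k}\big)\le0\,.
$$
As $n\ge2$, this forces $r(s)=r(t)$. So $r\equiv1$ on $(0,1)$, contradicting
$r(\varepsilon)\le1-\varepsilon$.
\fine

\noindent{\bf Proof of Theorem \ref{T3}.} By Theorem \ref{T2} and
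(\ref{mellin}), it suffices to prove
$\langle W\rangle<2^{n-\beta}\Lambda(n,\alpha)\langle V\rangle$ for all $\beta$
below a positive number depending only on $n$.

\bigskip

{\em Step 1.} We reduce the problem to a comparison of two averages. For $T>0$
define
$$
{\cal W}(T)=\int_0^1W(\theta T)\,d\theta\,,\qquad
{\cal L}(T)=\int_0^1V(\theta T)\,\omega_\beta(\theta)\,d\theta\,,
$$
where
$$
\omega_\beta(\theta)=2\sum_{k=0}^n\binom nk^2\frac kn
\Big(\frac{1-\theta}\theta\Big)^{(n-k)\beta/n}.
$$
By (\ref{mellin}), the Beta integral and the symmetry $B_k=B_{n-k}$,
$$
(1+\beta)\langle{\cal W}\rangle=\langle W\rangle\,,\qquad
(1+\beta)\langle{\cal L}\rangle=2^{n-\beta}\Lambda(n,\alpha)\langle V\rangle\,.
$$
So we have to show that $\langle{\cal W}\rangle<\langle{\cal L}\rangle$.

If $z=x-y$, then $z\in K_s-K_{T-s}$ for $u(x)<s<T-u(y)$. Therefore
$$
T\,{\cal W}(T)=\int_{\R^n}(T-w)_+\,dz\le\int_0^T|K_s-K_{T-s}|\,ds\,;
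$$
this is the analog of the averaging in \cite[\S5]{KM}. For $s,t>0$ the
arithmetic-geometric mean inequality gives
\begin{equation}\label{AG}
\rho(s)^k\rho(t)^{n-k}\le\frac kn\,V(s)\Big(\frac ts\Big)^{(n-k)\beta/n}
+\frac{n-k}n\,V(t)\Big(\frac st\Big)^{k\beta/n},
\end{equation}
whence
$$
{\cal P}(T):=\frac1T\int_0^TP(\rho(s),\rho(T-s))\,ds\le{\cal L}(T)\,.
$$
Setting $E(s)=|K_s-K_{T-s}|-P(\rho(s),\rho(T-s))$, we obtain
\begin{equation}\label{WE}
{\cal W}(T)\le{\cal P}(T)+\frac2T\int_0^{T/2}E(s)\,ds\,.
\end{equation}

\bigskip

{\em Step 2.} We introduce the quantity $G$ which will absorb all errors. Let
$\varepsilon_1=1/(8n)$, so that $(1-\varepsilon_1)^n\ge7/8>2^{-1/4}$. Put
$$
G(T)=\left\{\begin{array}{ll}
V(T)&\mbox{if $T>2u_0$ and $T$ is not $\varepsilon_1$-flat,}\\[1mm]
\displaystyle\frac1T\int_{T/4}^{T/2}V\delta\,dt\quad&\mbox{otherwise.}
\end{array}\right.
$$
For every $T$,
\begin{equation}\label{G}
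\frac1T\int_{T/4}^{T/2}V\delta\,dt\le G(T)\le V(T)\,.
\end{equation}
We assume from now on that $\beta\le1$. Then (\ref{mellin}) gives
$\langle V\delta\rangle\le16\langle G\rangle<\infty$.

Let $c_0=\min\{1,\eta(\varepsilon_1)\}$, and let
$\varepsilon=2^{-N}\le\min\{\varepsilon_0,\varepsilon_1\}$. We shall first
choose $N$ large and then $\beta$ small. Neither $c_0$ nor the constants $C$
depend on $N$ or $\beta$.

\bigskip

{\em Step 3.} We prove that, if $\beta$ is small in terms of $n$ and
$\varepsilon$, then
\begin{equation}\label{bad}
{\cal W}(T)\le{\cal L}(T)-\frac{c_0}2\,G(T)
\end{equation}
whenever $T\le2u_0$, or $T>2u_0$ is not $\varepsilon$-flat.

If $T\le2u_0$, then ${\cal W}(T)=G(T)=0$. In the other case let
$D=\frac1T\int_0^T(bV-W)$. Lemma \ref{L4} gives $D\ge\eta(\varepsilon)V(T)$. We
also have $D\ge c_0G(T)$: by (\ref{triv}) if $T$ is $\varepsilon_1$-flat, and
by Lemma \ref{L4} if it is not. By dominated convergence, $\omega_\beta\to b$
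in $L^1(0,1)$ as $\beta\to0$. We require that
\begin{equation}\label{small}
\|\omega_\beta-b\|_{L^1(0,1)}\le\eta(\varepsilon)/2\,.
\end{equation}
Then ${\cal L}(T)-{\cal W}(T)\ge D-\eta(\varepsilon)V(T)/2\ge D/2>0$, and
(\ref{bad}) follows.

\bigskip

{\em Step 4.} Let $T$ be $\varepsilon$-flat. We prove that, for $N$ large,
\begin{equation}\label{centre}
\frac2T\int_{\varepsilon T}^{T/2}E(s)\,ds\le-G(T)\,.
\end{equation}

Put $Z=\int_{\varepsilon T}^{(1-\varepsilon)T}\delta\,dt$. For
$\varepsilon T\le s<T/2$, inequality (\ref{Pb}) applies to
$K_s\subset K_{T-s}$, and $\frac78V(T)\le V(T-s)\le V(T)$. With Lemma \ref{L3}
we get
$$
E(s)\le V(T)\Big[C\lambda(s)Z-\frac78\big(\delta(s)+\delta(T-s)\big)\Big].
$$
By flatness,
$\int_{\varepsilon T}^{T/2}\lambda\le-\log(1-\varepsilon)\le2\varepsilon$. Hence
$$
\int_{\varepsilon T}^{T/2}E(s)\,ds\le\Big(C\varepsilon-\frac78\Big)V(T)Z
\le-\frac12V(T)Z
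$$
for $N$ large. Since $T$ is $\varepsilon_1$-flat, $V(T)Z\ge T\,G(T)$, and
(\ref{centre}) follows.

\bigskip

{\em Step 5.} Let $T$ be $\varepsilon$-flat. We prove that
$\frac2T\int_0^{\varepsilon T}E(s)\,ds\le{\cal R}(T)$, where
$$
{\cal R}(T)=C\sum_{i\ge N}(i+1)2^{-3i/4}\sum_{j=-1}^iG(2^{-j}T)
+C\int_{1-\varepsilon}^1(V\delta)(\theta T)\,d\theta\,.
$$

Put $Y(s)=\min\{1,H(K_s,K_{T-s})^2+\delta(s)\}$ for $s>u_0$, and $Y(s)=0$ for
$s\le u_0$. We always have $E(s)\le bV(T)$, and $E(s)\le0$ if $s\le u_0$. So
(\ref{Pa}) gives
$$
E(s)\le CV(T)\big(Y(s)+\delta(T-s)\big)\qquad(0<s<\varepsilon T)\,.
$$
As $V(T)\le\frac87V(T-s)$, the term $\delta(T-s)$ is accounted for by the
integral in ${\cal R}(T)$. Write $T_j=2^{-j}T$. It remains to show that
\begin{equation}\label{dyad}
\frac{V(T)}{T_i}\int_{T_{i+1}}^{T_i}Y(s)\,ds
\le C(i+1)2^{i/4}\sum_{j=-1}^iG(T_j)\qquad(i\ge N)\,,
\end{equation}
because we can then multiply by $2^{-i}$ and sum.

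If $T_j$ is $\varepsilon_1$-flat, then $u_0<\varepsilon_1T_j$, and so
\begin{equation}\label{chain}
T_{j+1}>2u_0\,,\qquad V(T_{j+1})\ge2^{-1/4}V(T_j)\,,\qquad
\lambda(T_{j+1})\le4/T_j\,.
\end{equation}
Suppose first that one of $T_0,\dots,T_i$ is not $\varepsilon_1$-flat, and let
$T_j$ be the first. By (\ref{chain}), $T_j>2u_0$ and
$V(T)\le2^{j/4}V(T_j)=2^{j/4}G(T_j)$. Since $Y\le1$, (\ref{dyad}) holds.

Suppose now that $T_0,\dots,T_i$ are all $\varepsilon_1$-flat, and put
$a_j=T_j^{-1}\int_{T_{j+1}}^{T_j}\delta\,dt$. By (\ref{G}) and (\ref{chain}),
$$
V(T)\,a_j\le C\,2^{j/4}G(T_{j-1})\qquad(0\le j\le i)\,.
$$
For $T_{i+1}\le s\le T_i$, we cut $[s,T-s]$ at the points $T_j$ and apply Lemma
\ref{L3} to each piece. By (\ref{H}) and (\ref{chain}),
$$
H(K_s,K_{T-s})^2\le C\Big(\sum_{j=0}^i\sqrt{a_j}\Big)^2\le C(i+1)\sum_{j=0}^ia_j\,.
$$
The term $\delta(s)$ in $Y(s)$ contributes at most $V(T)a_i$ to the left-hand
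side of (\ref{dyad}). So (\ref{dyad}) holds in this case too.

\bigskip

{\em Step 6.} We integrate over the levels. By (\ref{WE}) and Steps 3, 4 and 5,
\begin{equation}\label{all}
{\cal W}(T)\le{\cal L}(T)-\frac{c_0}2\,G(T)+{\cal R}(T)\qquad\mbox{for all }T>0\,.
\end{equation}
By (\ref{mellin}) and Step 2,
$$
\langle{\cal R}\rangle\le
C\Big(\sum_{i\ge N}(i+2)^2\,2^{-3i/4}+2^{-N}\Big)\langle G\rangle\,.
$$
We fix $N$, depending only on $n$, so large that Step 4 applies and
$\langle{\cal R}\rangle\le\frac{c_0}4\langle G\rangle$. We then choose
$\beta_n\in(0,1]$ such that (\ref{small}) holds for all $\beta\le\beta_n$, and
set $\alpha_n=-1/\beta_n$. For $\alpha\le\alpha_n$ we obtain
$$
\langle{\cal W}\rangle\le\langle{\cal L}\rangle-\frac{c_0}4\langle G\rangle
\le\langle{\cal L}\rangle\,.
$$
This proves that $C(n,\alpha)=\Lambda(n,\alpha)$.

\bigskip

{\em Step 7.} We exclude equality. If
$\langle{\cal W}\rangle=\langle{\cal L}\rangle$, then $G={\cal R}=0$ a.e., and
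${\cal W}={\cal L}$ a.e. by (\ref{all}). But ${\cal W}=0<{\cal L}$ on
$(u_0,2u_0]$, and ${\cal W}<{\cal L}$ at levels which are not
$\varepsilon$-flat, by Step 3. So $u_0=0$ and almost every $T>0$ is
$\varepsilon$-flat. Now (\ref{WE}) and Steps 4 and 5 give
${\cal W}\le{\cal P}\le{\cal L}$ a.e. Hence (\ref{AG}) with $k=1$ is an
equality for almost all $(s,t)$. This means that $V(t)t^{-\beta}$ is a.e.
constant, which is incompatible with $0<\langle V\rangle<\infty$.
\fine

\noindent{\bf Remark.} Step 1 is valid for all $0<\beta<n$. Godbersen's
inequality \cite[Theorem 1.1]{KM} states that the mixed volume of $k$ copies of
$K$ and $n-k$ copies of $-K$ is at most $\binom nk|K|$. If the level sets of
$f$ are homothetic, it gives $E\le0$. For such functions, therefore,
$\int\Delta_\alpha f\le\Lambda(n,\alpha)\int f$ in the whole range
$\alpha<-1/n$, in agreement with the conjecture stated in \S1.

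\begin{thebibliography}{99}

\bibitem{AAGJV} D. Alonso-Guti\'errez, S. Artstein-Avidan, B. Gonz\'alez
Merino, C. H. Jim\'enez and R. Villa, {\em Rogers-Shephard and local
Loomis-Whitney type inequalities}, Math. Ann. 374 (2019), 1719--1771.

\bibitem{AGJV} D. Alonso-Guti\'errez, B. Gonz\'alez Merino, C. H. Jim\'enez and
R. Villa, {\em Rogers-Shephard inequality for log-concave functions}, J. Funct.
Anal. 271 (2016), 3269--3299.

\bibitem{AHRYZ} D. Alonso-Guti\'errez, M. A. Hern\'andez Cifre, M. Roysdon,
J. Yepes Nicol\'as and A. Zvavitch, {\em On Rogers-Shephard type inequalities
for general measures}, Int. Math. Res. Not. (2021); arXiv:1809.04051.

\bibitem{AEFO} S. Artstein-Avidan, K. Einhorn, D. I. Florentin and Y. Ostrover,
{\em On Godbersen's conjecture}, Geom. Dedicata 178 (2015), 337--350.

\bibitem{Bor} K. B\"or\"oczky, Jr., {\em The stability of the Rogers-Shephard
inequality and of some related inequalities}, Adv. Math. 190 (2005), 47--76.

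\bibitem{Col} A. Colesanti, {\em Functional inequalities related to the
Rogers-Shephard inequality}, Mathematika 53 (2006), 81--101.

\bibitem{HS} D. Hug and M. Szusterman, {\em Global stability for individual
Godbersen inequalities}, arXiv:2612.50926.

\bibitem{KM} J. Kotrbat\'y and M. A. Mouamine, {\em Godbersen's conjecture and
the $L_p$-Rogers-Shephard inequality}, arXiv:2607.20387.

\bibitem{MMZZ} M. Madiman, A. Manui, B. Zawalski and A. Zvavitch, {\em Integral
inequalities for $\alpha$-convolutions of $\alpha$-concave functions},
arXiv:2608.10456.

\bibitem{RS1} C. A. Rogers and G. C. Shephard, {\em The difference body of a
convex body}, Arch. Math. 8 (1957), 220--233.

\bibitem{RS2} C. A. Rogers and G. C. Shephard, {\em Convex bodies associated
with a given convex body}, J. London Math. Soc. 33 (1958), 270--281.

\bibitem{Sch} R. Schneider, {\em Convex Bodies: The Brunn-Minkowski Theory},
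second edition, Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
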